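\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{A short proof of homogenization\\ for biased convolution type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Piatnitski and Zhizhina on homogenization,
in moving coordinates, of periodic parabolic equations with a non-symmetric convolution type
kernel. We work in the uniform norm and compare the operator with a pure convolution. The
comparison from below yields both a family of Bloch waves and the positivity of the effective
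matrix. The comparison from above yields the a priori estimate. The proof needs neither
compactness arguments nor the invariant density. The kernel is only assumed to be non-negative,
non-zero and integrable, with a finite second moment.
\end{abstract}

\section{Introduction}

The subject of this paper is the large scale behaviour of the evolution generated by the operator
\begin{equation}\label{L}
(Lu)(x)=\int_{\R^d}a(x-y)\,\mu(x,y)\,\big(u(y)-u(x)\big)\,dy,
\end{equation}
where $a\ge0$ is integrable, $\mu$ is positive and periodic, and no symmetry is required of either
function. Under the diffusive scaling $L$ becomes
\begin{equation}\label{Leps}
(L^\eps u)(x)=\frac1{\eps^{d+2}}\int_{\R^d}a\Big(\frac{x-y}\eps\Big)\,
\mu\Big(\frac x\eps,\frac y\eps\Big)\big(u(y)-u(x)\big)\,dy .
\end{equation}

Piatnitski and Zhizhina treated even kernels with a coefficient of product form in \cite{PZ17},
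and the general case in \cite{PZ19}. The main theorem of \cite{PZ19} says that, seen from a frame
moving with a suitable velocity $b/\eps$, solutions of $\partial_tu=L^\eps u$ converge in
$L^\infty((0,T),L^2(\R^d))$ to solutions of a non-degenerate heat equation. For
convection-diffusion operators this had been shown in \cite{DoPi,AlOr}. The proof in \cite{PZ19}
constructs a periodic invariant density by the Krein--Rutman theorem and bounds it from both
sides. It finds two correctors by the Fredholm alternative and estimates the remainder of a
two-scale expansion as in \cite{PZ17}. Positivity of the effective matrix and the a priori
estimate then come from energy identities weighted by the invariant density.

Here we prove the same theorem, see Theorem~\ref{main}, without any of these steps. After a change
of the time unit, $P=I+L$ is a Markov operator, and for some $\alpha>0$
\begin{equation}\label{two}
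\alpha\,a*u\ \le\ Pu\ \le\ (1-\alpha)u+a*u\qquad\text{for all }u\ge0 .
\end{equation}
By the left inequality, a power of $P$ dominates a multiple of the average over a cube of side
$2$. This average turns a periodic function into a constant, so the cell problem is solved by a
geometric series, and the implicit function theorem gives exact eigenfunctions of $L$ close to
plane waves. The same average damps these eigenfunctions by a product of cosines, which shows
that the effective matrix is positive definite. The right inequality gives a one-step recursion
that bounds the norms of $P^n$ in $L^1(\R^d)$. Fourier inversion and H\"older's inequality then
finish the proof.

Let us compare this argument with earlier ones. Reading off a Gaussian limit from a perturbed
leading eigenvalue is Nagaev's method for Markov chains \cite{Na,HP}, known in homogenization as
the Bloch wave method \cite{BLP,CV}. The closest work on the operator \eqref{L} is that of
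Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ}. Assuming a finite third moment, they
approximate the resolvent in the $L^2$ operator norm with error $O(\eps)$; no rate is claimed
here. They use the Gelfand transform, the analytic Fredholm theorem, Riesz projectors and the
invariant density. Their bounds on this density already dispense with a square integrability
assumption made in \cite{PZ19}. In \cite{PPZ} the effective coefficients are identified with
derivatives of a principal eigenvalue, the positivity of the effective matrix being quoted from
\cite{PZ19}. A martingale approach is developed in \cite{CCKW}. It gives convergence in law for
continuous coefficients, under hypotheses of ergodicity and of regular solvability of the cell
problem.

Several other devices below are classical. The use of a minorization is due to Doeblin; see
\cite{BLP} for its role in homogenization. For the continuation of a simple eigenvalue by the
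implicit function theorem see \cite{CR}. The cosine factor is a form of the extraction of a
Bernoulli component, familiar from local limit theorems, and the recursion for $P^n$ is in the
spirit of the Doeblin--Fortet inequality. What this paper adds is the reduction of the whole
theorem to \eqref{two}, in particular the direct proofs of non-degeneracy and stability in
Sections \ref{s_theta} and~\ref{s_apriori}. No result of the works cited above is used in the proof.

\section{Problem setup and main result}

We assume that
\begin{equation}\label{Ha}
a\ge0,\qquad 0<a_1:=\int_{\R^d}a(z)\,dz<\infty,\qquad \int_{\R^d}|z|^2a(z)\,dz<\infty,
\end{equation}
and that $\mu$ is a measurable function with
\begin{equation}\label{Hmu}
0<\alpha_1\le\mu(x,y)\le\alpha_2<\infty,\qquad \mu(x+m,y+m)=\mu(x,y)\quad\text{for all }m\in\Z^d .
\end{equation}
By Young's inequality $L^\eps$ is bounded in every space $L^p(\R^d)$, so the first Cauchy problem
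below has the unique solution $u^\eps(\cdot,t)=e^{tL^\eps}\varphi$. The norm of $L^p(\R^d)$ is
written $\|\cdot\|_p$.

\begin{theorem}\label{main}
Under conditions \eqref{Ha}--\eqref{Hmu} there are a vector $b\in\R^d$ and a symmetric positive
definite matrix $\Theta$ with the following property. Let $1<p<\infty$ and $\varphi\in L^p(\R^d)$,
and let $u^\eps$ and $u^0$ solve
\[
\partial_tu^\eps=L^\eps u^\eps,\quad u^\eps(\cdot,0)=\varphi;
\qquad\quad
\partial_tu^0=\Theta\cdot\nabla\nabla u^0,\quad u^0(\cdot,0)=\varphi .
\]
Then for every $T>0$
\begin{equation}\label{conv}
\sup_{0\le t\le T}\Big\|u^\eps\Big(\cdot+\frac b\eps\,t,\ t\Big)-u^0(\cdot,t)\Big\|_p\ \to\ 0
\qquad\text{as }\eps\to0 .
\end{equation}
\end{theorem}

The main theorem of \cite{PZ19} is the case $p=2$, under the additional assumptions that $\mu$ is
periodic in each variable separately and that $\sum_{m\in\Z^d}a(\cdot+m)\in L^2(\mathbb T^d)$.

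Replacing $a$ by $a/a_1$ and $\mu$ by $\mu/\alpha_2$ only changes the unit of time, and divides $b$
and $\Theta$ by $a_1\alpha_2$. We therefore assume from now on that
\[
\int_{\R^d}a(z)\,dz=1,\qquad 0<\alpha\le\mu\le1 .
\]
After a change on null sets, $a$ and $\mu$ are Borel functions and the pointwise conditions on
them hold everywhere. Let $\mathcal B$ be the Banach space of bounded Borel functions $\R^d\to\C$
with the norm $\|u\|_\infty=\sup|u|$. The operator $P=I+L$ reads
\[
Pu(x)=\big(1-G(x)\big)u(x)+\int_{\R^d}a(z)\mu(x,x-z)\,u(x-z)\,dz,\qquad
G(x)=\int_{\R^d}a(z)\mu(x,x-z)\,dz .
\]
Since $\alpha\le G\le1$, it satisfies \eqref{two}. Moreover, $P1=1$ and $P$ commutes with integer
shifts. Thus $P$ is a Markov operator: $Pu(x)$ is the integral of $u$ against a probability measure
depending on $x$. The same is then true of
\begin{equation}\label{poisson}
e^{tL}=e^{-t}\sum_{n\ge0}\frac{t^n}{n!}\,P^n,\qquad t\ge0,
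\end{equation}
and of $e^{tL^\eps}$, because
\begin{equation}\label{scale}
L^\eps=\eps^{-2}D_\eps LD_\eps^{-1},\qquad (D_\eps u)(x)=u(x/\eps).
\end{equation}
In particular, these Markov operators are contractions in $\mathcal B$. On $\mathcal B\cap L^p$ the
series \eqref{poisson} converges in both norms, so the two meanings of the exponential agree.

\section{Bloch waves and the auxiliary cell problem}

Let $X\subset\mathcal B$ be the closed subspace of $\Z^d$-periodic functions, and let
$X_0\subset X$ consist of those with mean zero over the unit cube. For $k\in\R^d$ put
$e_k(x)=e^{ik\cdot x}$. The following lemma says that long plane waves are uniformly close to
eigenfunctions of $L$.

\begin{lemma}\label{bloch}
For all sufficiently small $k\in\R^d$ there are $\lambda(k)\in\C$ and $h_k\in X_0$ such that
\begin{equation}\label{eigen}
L\psi_k=\lambda(k)\psi_k,\qquad \psi_k=e_k\,(1+h_k),
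\end{equation}
and, as $k\to0$,
\begin{equation}\label{taylor}
\|h_k\|_\infty\to0,\qquad \lambda(k)=-i\,b\cdot k-\Theta k\cdot k+o(|k|^2).
\end{equation}
Here $b\in\R^d$, and $\Theta$ is a real symmetric positive definite matrix.
\end{lemma}

The lemma is proved in this section and the next two. We begin with a minorization.

\begin{proposition}\label{doeblin}
There are $N\in\mathbb N$, $\delta\in(0,1]$ and a cube $Q=z_0+[0,2]^d$ such that
\begin{equation}\label{split}
\|P^Nu-\delta Mu\|_\infty\le(1-\delta)\|u\|_\infty\quad\text{for all }u\in\mathcal B,
\qquad\text{where }\ Mu(x)=2^{-d}\int_Qu(x-z)\,dz .
\end{equation}
\end{proposition}

\begin{proof}
Let $g=\min(a,1)$. As $g\in L^1\cap L^\infty$, the convolution powers $g^{*n}$, $n\ge2$, are
continuous. The function $g*g$ has a positive integral, so it is positive on some open cube $U$.
If two non-negative functions are positive on open sets $U$ and $V$, then their convolution is
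positive on $U+V$. Hence $g^{*2n}>0$ on the cube $U+\dots+U$ ($n$ terms), which for large $n$
contains a closed cube $Q$ of side $2$. Put $N=2n$ and $\delta=2^d\alpha^N\min_Qg^{*N}>0$.
Iterating the left inequality in \eqref{two} we get
\[
P^Nu\ \ge\ \alpha^Ng^{*N}*u\ \ge\ \delta Mu\qquad\text{for }u\ge0 .
\]
So $(P^N-\delta M)u(x)$ is the integral of $u$ against a non-negative measure. Taking $u=1$ shows
that this measure has mass $1-\delta$, and \eqref{split} follows.
\end{proof}

\begin{proposition}\label{cell}
For every $f\in X$ there is exactly one pair $(h,\lambda)\in X_0\times\C$ with $Lh-\lambda=f$.
\end{proposition}

\begin{proof}
Since $P1=1$, the operator $P$ acts as a contraction in the quotient $X/\C$ of $X$ by the
constants. The operator $M$ maps $X$ to the constants, so by \eqref{split} the norm of $P^N$ in
$X/\C$ is at most $1-\delta$. Therefore $L=P-I$ is invertible in $X/\C$, with inverse
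$-\sum_{n\ge0}P^n$. Each class in $X/\C$ has exactly one representative in $X_0$. Thus there is
exactly one $h\in X_0$ for which $Lh-f$ is a constant, and $\lambda$ is this constant.
\end{proof}

\section{Ground state and drift $b$}

For $w\in X$ we have $L(e_kw)=e_kL_kw$, where
\[
L_kw(x)=\int_{\R^d}a(z)e^{-ik\cdot z}\,\mu(x,x-z)\,w(x-z)\,dz-G(x)w(x).
\]
By \eqref{Ha} and dominated convergence, $k\mapsto ae_{-k}$ is a $C^2$ map from $\R^d$ to
$L^1(\R^d)$. The integral term in $L_k$ is an operator in $X$ that depends linearly on the function
$ae_{-k}$, with norm bounded by the $L^1$ norm of this function. Hence $k\mapsto L_k$ is $C^2$ in
the operator norm, and
\[
F:\ \R^d\times X_0\times\C\to X,\qquad F(k,h,\lambda)=(L_k-\lambda)(1+h),
\]
is a $C^2$ map of real Banach spaces.

We have $F(0,0,0)=0$. The derivative of $F$ in $(h,\lambda)$ at the origin is the bounded operator
$(h,\lambda)\mapsto Lh-\lambda$, which is bijective by Proposition~\ref{cell}. By the implicit
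function theorem, the zeros of $F$ near the origin form the graph of a $C^2$ map
$k\mapsto(h_k,\lambda(k))$ with $h_0=0$ and $\lambda(0)=0$. This proves \eqref{eigen} and the first
relation in \eqref{taylor}.

Complex conjugation shows that $(-k,\overline{h_k},\overline{\lambda(k)})$ is also a zero of $F$.
Hence $\lambda(-k)=\overline{\lambda(k)}$ for small $k$, that is, $\operatorname{Re}\lambda$ is
even and $\operatorname{Im}\lambda$ is odd. Taylor's formula now gives the second relation in
\eqref{taylor}, with
\[
b=-\nabla\operatorname{Im}\lambda(0),\qquad
\Theta=-\tfrac12\,\nabla\nabla\operatorname{Re}\lambda(0).
\]

\section{Effective matrix $\Theta$}\label{s_theta}

It remains to prove that $\Theta$ is positive definite.

\begin{proposition}\label{positive}
With $N$ and $\delta$ from Proposition~\ref{doeblin}, we have
$\Theta k\cdot k\ge\frac{\delta}{8N}|k|^2$ for all $k\in\R^d$.
\end{proposition}

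\begin{proof}
The cube $Q$ is the union of the unit cubes $z_0+m+[0,1]^d$, $m\in\{0,1\}^d$, and
$\psi_k(x-m)=e^{-ik\cdot m}\psi_k(x)$. Therefore, for small $k$,
\[
M\psi_k(x)=\prod_{j=1}^d\frac{1+e^{-ik_j}}2\int_{z_0+[0,1]^d}\psi_k(x-z)\,dz,
\qquad\text{so}\qquad
\|M\psi_k\|_\infty\le\|\psi_k\|_\infty\prod_{j=1}^d\cos\frac{k_j}2 .
\]
Since $P^N\psi_k=(1+\lambda(k))^N\psi_k$ and $\psi_k\not\equiv0$, inequality \eqref{split} gives
\[
|1+\lambda(k)|^N\le1-\delta+\delta\prod_{j=1}^d\cos\frac{k_j}2=1-\frac\delta8|k|^2+o(|k|^2).
\]
Taking the $N$-th root and using \eqref{taylor}, we obtain
\[
1-\Theta k\cdot k+o(|k|^2)=1+\operatorname{Re}\lambda(k)\le|1+\lambda(k)|
\le1-\frac\delta{8N}|k|^2+o(|k|^2).
\]
The claim follows on letting $k\to0$ along a ray.
\end{proof}

This finishes the proof of Lemma~\ref{bloch}.

\begin{remark}
The correctors of \cite{PZ19} are not needed here, but they are easy to recover. Write
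$h_k=ik\cdot\varkappa_1-\varkappa_2k\cdot k+o(|k|^2)$ with a symmetric matrix function
$\varkappa_2$. The terms of first and second order in $F(k,h_k,\lambda(k))=0$ give
\begin{align*}
b&=-L\varkappa_1(x)+\int_{\R^d}a(z)\mu(x,x-z)\,z\,dz,\\
\Theta&=L\varkappa_2(x)+\operatorname{sym}\Big[b\otimes\varkappa_1(x)+\int_{\R^d}a(z)\mu(x,x-z)
\Big(\tfrac12z\otimes z-z\otimes\varkappa_1(x-z)\Big)dz\Big],
\end{align*}
where $\operatorname{sym}$ denotes the symmetric part. These are the two cell problems of
\cite{PZ19}, the second one symmetrized. So $b$ is the drift defined there, and $\Theta$ is the
symmetric part of the matrix defined there.
\end{remark}

\section{A priori estimates}\label{s_apriori}

We now use the right inequality in \eqref{two}.

\begin{proposition}\label{apriori}
There is a constant $C_0$ such that $\|e^{tL^\eps}u\|_p\le C_0\|u\|_p$ for all $t\ge0$, $\eps>0$,
$1\le p<\infty$ and $u\in L^p(\R^d)$.
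\end{proposition}

\begin{proof}
For a Borel function $f\ge0$ let $\hat f=\sum_{m\in\Z^d}f(\cdot+m)$. As $P^n$ is a Markov operator
commuting with integer shifts, monotone convergence gives
\begin{equation}\label{mass}
\|P^nf\|_1=\int_{[0,1]^d}P^n\hat f\,dx\le\sup\hat f .
\end{equation}
Write $a=g+r$, where $g,r\ge0$, the function $g$ is bounded and compactly supported, and
$\|r\|_1\le\alpha/2$. Then $A=\sup\hat g$ is finite. For $0\le u\in L^1(\R^d)$ we have
$\widehat{g*u}=\hat g*u\le A\|u\|_1$.

Let $c_n<\infty$ be the norm of $P^n$ in $L^1(\R^d)$; since $|P^nu|\le P^n|u|$, it can be computed
on non-negative functions. For such $u$, by \eqref{two} and \eqref{mass},
\[
\|P^{n}(Pu)\|_1\le\big\|P^n\big((1-\alpha)u+r*u\big)\big\|_1+\|P^n(g*u)\|_1
\le\Big(\big(1-\tfrac\alpha2\big)c_n+A\Big)\|u\|_1 .
\]
Thus $c_{n+1}\le(1-\frac\alpha2)c_n+A$ and $c_0=1$. By induction
$c_n\le C_0:=\max(1,2A/\alpha)$ for all $n$, and \eqref{poisson} shows that the norm of $e^{tL}$
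in $L^1$ is at most $C_0$. Jensen's inequality $|e^{tL}u|^p\le e^{tL}|u|^p$ then bounds its norm
in $L^p$ by $C_0^{1/p}\le C_0$. By \eqref{scale}, $e^{tL^\eps}$ has the same norm as
$e^{t\eps^{-2}L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By the translation invariance of the norm, \eqref{conv} means that
\[
\sup_{0\le t\le T}\|v^\eps(\cdot,t)\|_p\to0,\qquad\text{where }\
v^\eps(x,t)=u^\eps(x,t)-u^0\Big(x-\frac b\eps\,t,\ t\Big).
\]
For $t>0$ the function $u^0(\cdot,t)$ is the convolution of $\varphi$ with a Gaussian probability
density. Together with Proposition~\ref{apriori} this gives
\begin{equation}\label{stable}
\|v^\eps(\cdot,t)\|_q\le(C_0+1)\|\varphi\|_q,\qquad 1\le q<\infty,\quad t\ge0 .
\end{equation}
Since $v^\eps$ is linear in $\varphi$, by \eqref{stable} with $q=p$ and by density it is enough to
consider a Schwartz function $\varphi$. Then $\varphi(x)=\int\tilde\varphi(k)e_k(x)\,dk$ with
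$\tilde\varphi\in L^1(\R^d)$.

We first treat a single plane wave. Put
\[
m_\eps(k,t)=\exp\Big(-\frac{it}\eps\,b\cdot k-t\,\Theta k\cdot k\Big),\qquad
R_\eps(k)=\sup_{0\le t\le T}\big\|e^{tL^\eps}e_k-m_\eps(k,t)\,e_k\big\|_\infty .
\]
We have $R_\eps\le2$, and $R_\eps$ is measurable as a supremum of continuous functions of $k$.
Fix $k$ and let $\eps$ be small. By Lemma~\ref{bloch} and \eqref{scale}, the function
$D_\eps\psi_{\eps k}$ lies at uniform distance $\|h_{\eps k}\|_\infty$ from $e_k$, and it is an
eigenfunction of $L^\eps$ with the eigenvalue
\[
\lambda_\eps=\eps^{-2}\lambda(\eps k)=-\frac i\eps\,b\cdot k-\Theta k\cdot k+\rho_\eps,
\qquad \rho_\eps\to0\ \text{ as }\eps\to0 .
\]
Since $e^{tL^\eps}$ is a contraction in $\mathcal B$, we have $|e^{t\lambda_\eps}|\le1$. So the
operator $e^{tL^\eps}-e^{t\lambda_\eps}I$ has norm at most $2$, and it annihilates
$D_\eps\psi_{\eps k}$. As $e^{t\lambda_\eps}=m_\eps(k,t)e^{t\rho_\eps}$ and $|m_\eps|\le1$, we
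conclude that
\[
R_\eps(k)\le2\|h_{\eps k}\|_\infty+e^{T|\rho_\eps|}-1\ \to\ 0\qquad\text{as }\eps\to0 .
\]

Since $e^{tL^\eps}$ acts by integration against probability measures, Fubini's theorem gives
\[
v^\eps(x,t)=\int_{\R^d}\tilde\varphi(k)\,
\Big(\big(e^{tL^\eps}e_k\big)(x)-m_\eps(k,t)\,e_k(x)\Big)\,dk .
\]
Hence $\|v^\eps(\cdot,t)\|_\infty\le\int|\tilde\varphi|R_\eps\,dk$ for $0\le t\le T$. Using the
inequality $\|v\|_p^p\le\|v\|_1\|v\|_\infty^{p-1}$ and \eqref{stable} with $q=1$, we arrive at
\[
\sup_{0\le t\le T}\|v^\eps(\cdot,t)\|_p^p\le(C_0+1)\,\|\varphi\|_1
\Big(\int_{\R^d}|\tilde\varphi(k)|\,R_\eps(k)\,dk\Big)^{p-1}.
\]
The right-hand side tends to zero by dominated convergence.
\end{proof}

\begin{remark}
The convergence \eqref{conv} is in fact uniform in $t\in[0,\infty)$. For $t\ge T$,
Proposition~\ref{apriori} gives
$\|v^\eps(\cdot,t)\|_p\le C_0\|u^\eps(\cdot,T)\|_p+\|u^0(\cdot,T)\|_p$. As $\eps\to0$, this bound
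tends to $(C_0+1)\|u^0(\cdot,T)\|_p$, which is arbitrarily small for large $T$ because
$1<p<\infty$.
\end{remark}

\end{document}
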